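# Atlas of the Liouville foliations of the Kowalevski gyrostat in a double field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Kowalevski gyrostat in two constant fields we find all values of the physical parameters at which the momentum map, taken on the whole six-dimensional phase space, is not smoothly stable. They form eight surfaces. Ryabov, Smirnov and Kharlamov obtained the same surfaces, under an unproved hypothesis, for the plane diagrams of one critical subsystem. Inside each of the sixteen complementary domains, the momentum maps differ only by diffeomorphisms of the phase space and of the space of integral constants. The completeness of the atlas of diagrams follows without the hypothesis.

## Introduction

The bifurcations of the Liouville tori of the Kowalevski top take place on the four classes of motions singled out by Appelrot. For the gyrostat in two constant fields, proved integrable in [1, 2], their analogues were found by Kharlamov [3]. This system has three degrees of freedom and no cyclic integral. The types of its critical points are computed in [4], and the existence conditions for its periodic critical motions in [5]. For zero gyrostatic momentum, a rough topological classification of the energy levels is given in [6]. For non-zero momentum, the closest result to ours is the atlas [7] described below.

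Let the parameters $c=(\lambda,a,b)$ range over $\mathcal C=\{\lambda>0,\ a>b>0\}$. Put $p^2=a^2+b^2$ and $r^2=a^2-b^2$. The phase space $\mathcal P_c\subset\mathbb R^9(\omega,\alpha,\beta)$ is given by $|\alpha|=a$, $|\beta|=b$, $\alpha\cdot\beta=0$. With $M=(2\omega_1,2\omega_2,\omega_3+\lambda)$ and $\varkappa=\omega_3-\lambda$, the commuting integrals are

$$
\begin{aligned}
H&=\omega_1^2+\omega_2^2+\tfrac12\omega_3^2-\alpha_1-\beta_2,\\
K&=(\omega_1^2-\omega_2^2+\alpha_1-\beta_2)^2+(2\omega_1\omega_2+\alpha_2+\beta_1)^2
+2\lambda[\varkappa(\omega_1^2+\omega_2^2)+2\omega_1\alpha_3+2\omega_2\beta_3],\\
G&=\tfrac14[(M\cdot\alpha)^2+(M\cdot\beta)^2]+\tfrac12\varkappa\,M\cdot(\alpha\times\beta)-b^2\alpha_1-a^2\beta_2 .
\end{aligned}
$$

They define the momentum map $J_c=H\times K\times G$. To a value $(h,k,g)$ we attach $\hat h=h+\lambda^2/2$, $\tilde h=h-\lambda^2/2$ and the polynomials

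$$
\begin{aligned}
P&=2x^2-2\hat hx+p^2,\qquad
Q=x^4-2\tilde hx^3+(p^2+\tilde h^2-k)x^2-2gx+a^2b^2,\\
\Delta&=P^2-4Q=-8\lambda^2x^3+4(k+2\lambda^2h)x^2+4(2g-p^2\hat h)x+r^4 .
\end{aligned}\tag{1}
$$

The bifurcation surfaces $\Pi_1$ and $\Pi_2$ of [3] consist of the values at which $Q$, respectively $\Delta$, has a real multiple root.

The paper [7] concerns the critical subsystem $\mathcal M_1$ over $\Pi_1$, which generalizes the 4th Appelrot class. It carries a partial integral $S$, whose value is the multiple root of $Q$. The *key set* consists of the critical points of rank 0 and 1 and the degenerate critical points of rank 2. The image under $S\times H$ of its part in $\mathcal M_1$ is the $(S,H)$-*diagram*. Introduce the notation

$$
f(s)=\frac{(a^2-s^2)(s^2-b^2)}{s^3},\qquad n=\frac{2p^2}{r^2}>2,\qquad
\Gamma(\theta)=\frac{n-3\theta+\theta^3}{(1-\theta^2)^2}.
$$

The odd function $f$ has one positive critical point, a maximum in $(b,a)$. The equation $\Gamma'(\theta)=0$ reads $4n=3/\theta+6\theta-\theta^3$. It has one positive root $\theta_*<1$, which gives the minimum of $\Gamma$ on $(-1,1)$. At any of its roots, $\Gamma=3/(4\theta)$.

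According to [7], the diagrams change on the union $\Theta$ of the surfaces

$$
\begin{aligned}
&\gamma_{1,2}:\ \lambda^2=2(\sqrt a\mp\sqrt b)^2, &&\gamma_{3,4}:\ \lambda^2=\frac{(a\pm b)^2}{a\mp b}, &&\gamma_5:\ 2\lambda^2=\max_{s>0}f(s),\\
&\gamma_6:\ \lambda^2=\frac{(a-b)^2}{2\sqrt{ab}}, &&\gamma_7:\ \lambda^2=\frac{r^4}{(2p^2)^{3/2}}, &&\gamma_8:\ \lambda^2=r\Big(\frac{4\theta_*}3\Big)^{3/2},
\end{aligned}
$$

and $\mathcal C\setminus\Theta$ consists of 16 domains. (To recover the formulas of [7], evaluate $f$ at $2s^2=\sqrt{p^4+12a^2b^2}-p^2$ for $\gamma_5$, and put $z^2=3(1+\theta_*)/(3-\theta_*)$ for $\gamma_8$.) The completeness of this list rests there on a hypothesis: on every level of $S$, the energy attains its minimum at a point of rank at most 1.

A plane diagram of one subsystem does not determine the foliation of the phase space. We use a much finer relation.

**Definition.** The maps $J_c$ and $J_{c'}$ are *equivalent* if $J_{c'}\circ\Phi=\varphi\circ J_c$ for some $C^\infty$ diffeomorphisms $\Phi:\mathcal P_c\to\mathcal P_{c'}$ and $\varphi:\mathbb R^3\to\mathbb R^3$. The family is *stable at* $c$ if such pairs exist for all $c'$ near $c$, depend smoothly on $c'$, and are the identity for $c'=c$.

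An equivalence identifies the Liouville foliations, including all singular leaves, and the three-dimensional bifurcation diagrams. We solve the following problems:

– reduce stability to a condition on the spectral curve;

– find all $c$ at which stability fails;

– deduce the completeness of the atlas of $(S,H)$-diagrams without the hypothesis.

The method of lifting vector fields is that of Mather [8] and Arnold [9], and the algebra of Section 3 comes from Arnold's boundary singularities [10]. The relation between singular spectral curves and singular leaves was studied by Izosimov [11]. For structural stability near a singular point, orbit or leaf, see [12, 13].

## 1. Key set

We use the following results of [3, Section 3] and [4, Theorems 1–3 and 5].

1\) The points of rank 0 are four equilibria, with $h=\pm a\pm b$.

2\) The pendulum motions about the symmetry axis form two families, labelled by $\varepsilon=\pm1$. Each exists for $h\geqslant-(a+\varepsilon b)$, contains the equilibria with $h=\pm(a+\varepsilon b)$, and is mapped into the line $k=(a-\varepsilon b)^2$, $g=\varepsilon ab\tilde h$. Its points of rank 1 are degenerate exactly at the energy

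$$
h^*_\varepsilon=\frac{(a-\varepsilon b)^2}{2\lambda^2}+\frac{(a+\varepsilon b)^2\lambda^2}{2(a-\varepsilon b)^2}
$$

and, for $\varepsilon=1$, at $h=\lambda^2/2\pm2\sqrt{ab}$.

3\) The other critical points lie in two subsystems $\mathcal M_1,\mathcal M_2$. Their partial integrals take values $s_1,s_2$ which are multiple roots of $Q$ and $\Delta$, respectively. At each point of $\mathcal M_i$, a non-trivial linear combination of $H,K,G$ is critical. Its linearized field has at most one pair of non-zero eigenvalues, with square

$$
C_1=s_1P(s_1)Q''(s_1),\qquad C_2=\tfrac12s_2P(s_2)\Delta''(s_2).
$$

These formulas extend from points of rank 2 to all of $\mathcal M_i$ by continuity.

4\) The points of rank 1 outside the pendulum families form the *special periodic motions* (SPM). They lie in $\mathcal M_1\cap\mathcal M_2$ and are non-degenerate if $C_1C_2\ne0$.

Conversely, if $C_i=0$, the linearized field in 3) is nilpotent, so the point is degenerate. By the inequality of the means,

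$$
h^*_\varepsilon\geqslant a+\varepsilon b,\qquad h^*_1\geqslant\lambda^2/2+2\sqrt{ab}.\tag{2}
$$

Equality holds in the first relation exactly on $\gamma_3$ (for $\varepsilon=-1$) or $\gamma_4$ (for $\varepsilon=1$), and in the second exactly on $\gamma_6$.

We rewrite the SPM of [3, Proposition 3], which depend on constants $\sigma\neq0$ and $u=-2\lambda^2\sigma s_2$. Put $m=\sigma+\lambda^2$, $d=r^2/(2s_2)$ and $w=\omega_1+i\omega_2$. Then

$$
\begin{aligned}
&\alpha_1-\beta_2+i(\alpha_2+\beta_1)=-d-\frac m\sigma w^2, &&\alpha_3+i\beta_3=\frac{d\bar w+mw}\lambda,\\
&\alpha_1+\beta_2+i(\alpha_2-\beta_1)=\frac{\sigma m-d^2}{\lambda^2}-\frac d\sigma w^2, &&\omega_3=\frac{\lambda|w|^2}\sigma ,
\end{aligned}\tag{3}
$$

where

$$
2\lambda^2s_1=d^2-m^2,\qquad p^2m-s_2(m^2+d^2)=2\sigma s_1^2,\tag{4}
$$

$$
m\Big[\omega_3^2+\frac2\lambda(\sigma+d\cos\psi)\,\omega_3\Big]=2\lambda^2s_2+\sigma m-d^2,\qquad \psi=2\arg w .\tag{5}
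$$

If $\sigma m\ne0$ and (4) holds, a real motion exists whenever, for some $\psi$, equation (5) has a root $\omega_3$ of the same sign as $\sigma$.

**Proposition 1.** *An equivalence preserves the rank and the degeneracy of critical points. In particular, it preserves the key set.*

*Proof.* The rank is clearly preserved. At a point of rank $j$, consider the Hessians on $\ker dJ$ of the critical linear combinations of the integrals. This system of quadratic forms is preserved by equivalences. The forms descend to the reduced symplectic space of dimension $2(3-j)$ and commute there.

The point is non-degenerate if and only if, over $\mathbb C$, the system has a basis $u_1v_1,\dots,u_{3-j}v_{3-j}$ with all the linear forms $u_i,v_i$ independent. Necessity is the normal form of a Cartan subalgebra. Conversely, $\{u_iv_i,u_lv_l\}=0$ makes the planes $\langle u_i,v_i\rangle$ pairwise skew-orthogonal, hence symplectic, so the forms span a Cartan subalgebra. This criterion does not involve the symplectic structure. ∎

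Define $x_0>0$ and $\Gamma_0$ by

$$
8\lambda^2x_0^3=r^4,\qquad \Gamma_0=4x_0^2/r^2=(r/\lambda^2)^{2/3}.
$$

A triple root of $\Delta$ can only be $x_0$. The surfaces $\gamma_7$ and $\gamma_8$ are given by $\Gamma_0=\Gamma(0)$ and $\Gamma_0=\Gamma(\theta_*)$.

**Proposition 2.** *1) If an SPM has $s_1=s_2=s$, then $s=x_0$ or $f(s)=2\lambda^2$.*

*2) Let $s\in(b,a)$ and $f(s)=2\lambda^2$, and suppose $m=(p^2-2s^2)/(2s)$ differs from $0$ and $\lambda^2$. Then there is a degenerate SPM with $s_1=s_2=s$.*

*3) Let $0<|\theta|<1$, $\Gamma(\theta)=\Gamma_0$ and $\theta\Gamma_0<1$. Then there is a degenerate SPM with $s_2=x_0$ and $s_1=x_0(1-\theta^2)$. A point on it can be chosen continuously in $(\theta,c)$.*

*Proof.* For $s_1=s_2=s$, equations (4) become $d^2-m^2=2\lambda^2s$ and $m(p^2-2s^2-2sm)=0$. If $m=0$, then $s=x_0$. Otherwise $d+m=(a^2-s^2)/s$ and $d-m=(s^2-b^2)/s$, so $f(s)=2\lambda^2$. This proves 1).

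In case 2), equation (5) reads $\omega_3^2+2\lambda^{-1}(\sigma+d\cos\psi)\omega_3+\lambda^2=0$.

If $\sigma>0$, take $\cos\psi=-1$. Since $d>m$, we have $\sigma-d<-\lambda^2$, and the roots are positive.

If $\sigma<0$, take $\cos\psi=1$. Since $0<d-m<s$, we have $d+m>2\lambda^2$, that is, $\sigma+d>\lambda^2$. The roots are negative.

As $s$ is a root of both $Q$ and $\Delta$, we have $P(s)=0$ and $C_1=0$.

In case 3), put $s_2=x_0$ and $m=d\theta$. Then $d^2=2\lambda^2x_0$, and (4) reduces to $s_1=x_0(1-\theta^2)$ and $\Gamma(\theta)=\Gamma_0$. With $\Lambda=1/\Gamma_0$ we get $\lambda^2=d\Lambda$ and $\sigma=d(\theta-\Lambda)<0$. For $\psi=0$, equation (5) reads $\omega_3^2+2\lambda^{-1}(\sigma+d)\omega_3-\sigma=0$.

Since $n>2$, we have $n-3\theta+\theta^3>(1-\theta)^2(2+\theta)$. Hence $\Lambda<(1+\theta)^2/(2+\theta)<1+\theta$, and

$$
\sigma+d>0,\qquad(\sigma+d)^2+\sigma\lambda^2=d^2[(1+\theta)^2-\Lambda(2+\theta)]>0 .
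$$

So the equation has two simple negative roots. Finally, a multiple root of $\Delta$ equal to $x_0$ is triple, so $C_2=0$. ∎

## 2. Lifting of vector fields

Let $\mathcal X$ be the union of all the spaces $\mathcal P_c$, let $\mathcal B=\mathbb R^3\times\mathcal C$, and let $\mathbf J:\mathcal X\to\mathcal B$ be the map formed by the $J_c$. It is proper, because the sets $\{H\leqslant h\}$ are compact over compact subsets of $\mathcal C$. The six non-constant coefficients of $P$ and $Q$ are coordinates on $\mathcal B$.

We use the Lax matrix of [1, 2] in the form

$$
L(z)=\begin{pmatrix}\widehat M/\sqrt2&zE+F/z\\ (zE+F/z)^T&\varkappa\, \mathsf j/\sqrt2\end{pmatrix},\qquad
\mathsf j=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$

Here $E=(e_1,e_2)$ and $F=(\alpha,\beta)$ are $3\times2$ matrices, and $\widehat M$ is the operator $M\times{}$. Put $x=z^2$, $\mathbf u=\alpha+xe_1$ and $\mathbf v=\beta+xe_2$. Computing $\operatorname{tr}L^2$ and the principal minors of order four, which are squares of Pfaffians up to sign, gives

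$$
\det(\mu-L)=\mu\,(\mu^4-x^{-1}P\mu^2+x^{-2}Q),
$$

$$
P=|\mathbf u|^2+|\mathbf v|^2-\tfrac x2(|M|^2+\varkappa^2),\qquad
Q=\big|\mathbf u\times\mathbf v-\tfrac x2\varkappa M\big|^2-\tfrac x2\big[(M\cdot\mathbf u)^2+(M\cdot\mathbf v)^2\big].
$$

Expanded in $x$, these are the polynomials (1). With $y=x\mu^2$, the spectral curve becomes

$$
R(x,y)=y^2-P(x)y+Q(x)=0 .
$$

The condition $\operatorname{rank}L(\sqrt s)\leqslant2$ means that, at $x=s$,

$$
M\cdot\mathbf u=M\cdot\mathbf v=0,\qquad 2\,\mathbf u\times\mathbf v=s\varkappa M.\tag{6}
$$

These are the equations of $\mathcal M_1$ and of the integral $S=s$ from [3, 4], with denominators cleared.

**Proposition 3.** *Let $\xi$ be a real-analytic vector field on an open set $U\subset\mathcal B$ such that*

$$
\xi R+\rho R_x+\eta\,yR_y\equiv0\pmod R,\tag{7}
$$

*where $\rho,\eta$ are polynomials in $x^{\pm1},y$ with real-analytic coefficients on $U$. Then there is an analytic vector field $\tilde\xi$ on $\mathbf J^{-1}(U)$ that projects to $\xi$. Moreover,*

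$$
\tilde\xi L+\rho(x,0)L_x=B_1L+LB_2,\qquad \xi Q+\rho(x,0)Q'\equiv0\pmod Q,\tag{8}
$$

*where $L_x=(2z)^{-1}dL/dz$ and $B_1,B_2$ are Laurent polynomials in $z$.*

*Proof.* Let $\mathfrak L$ be the Lie algebra of real rational functions $V(z)$ with values in $so(3,2)$ that satisfy $V(-z)=-V(z)^T$. It contains $L$ and $L_x$.

For all but finitely many $z$, the matrix $L$ has simple eigenvalues $\mu_i$, with spectral projectors $\pi_i$. By (7), a root $y$ of $R$ satisfies $\xi y=-\rho y_x+\eta y$. Therefore

$$
\xi\mu_i=-\rho\,\partial_x\mu_i+\tfrac12(\eta-\rho/x)\mu_i .
$$

Let $\hat\rho,\hat\eta$ be the result of substituting $y=xL^2$ into $\rho,\eta$, and put

$$
V_0=-\tfrac12(\hat\rho L_x+L_x\hat\rho)+\tfrac12(\hat\eta-\hat\rho/x)L .
$$

This is a Laurent polynomial in $\mathfrak L$, and $\operatorname{tr}(\pi_iV_0)=\xi\mu_i$ for every eigenvalue, including zero. Thus the variation $V_0$ has the required effect on the spectrum. It remains to lower its degree.

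The operator $\operatorname{ad}L$ is semisimple on $\mathfrak L$. Hence

$$
V_0=Z+[Y,L],\qquad Z=\sum_i(\xi\mu_i)\pi_i,
$$

with a unique $Y\in\mathfrak L$ in the image of $\operatorname{ad}L$. The product of the non-zero eigenvalues of $\operatorname{ad}L$ is $Q\Delta/x^4$. By the Cayley–Hamilton theorem, the denominator of $Y$ is therefore a product of powers of $z$ and $Q\Delta$. The leading and constant coefficients of $Q\Delta$ are $-8\lambda^2$ and $a^2b^2r^4$, which never vanish. So the Laurent coefficients of $Y$ at $0$ and at $\infty$ are analytic on $\mathbf J^{-1}(U)$.

At $z=0$ the matrix $zL$ has the distinct eigenvalues $0,\pm a,\pm b$. Hence the $\pi_i$ are bounded there, and $Z=O(1/z)$.

At $z=\infty$ the matrix $L/z$ tends to a symmetric matrix with the simple eigenvalue $0$ and the double eigenvalues $\pm1$. The corresponding invariant subspaces of $L$ are holomorphic in $1/z$. On each of the two planes, $L\mp z$ tends to

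$$
\frac{\varkappa-M_3}{2\sqrt2}\,\mathsf j=-\frac{\lambda}{\sqrt2}\,\mathsf j,
$$

which has distinct eigenvalues. So the $\pi_i$ are again bounded. The leading terms $\pm z$ of the eigenvalues do not depend on the point of $\mathcal B$, and consequently $Z=O(1)$.

Let $\widehat Y$ be the sum of the terms of degree $\geqslant0$ of $Y$ at infinity and the terms of degree $<0$ of $Y$ at zero. Then

$$
V=V_0-[\widehat Y,L]=Z+[Y-\widehat Y,L]
$$

is a Laurent polynomial in $\mathfrak L$ that is $O(1)$ at infinity and $O(1/z)$ at zero. It is therefore a variation of $(M,\varkappa,F)\in\mathbb R^{10}$. It changes $P,Q$ by $\xi P,\xi Q$.

The manifold $\mathcal X$ is an open part of the hypersurface $\alpha\cdot\beta=0$ in $\mathbb R^{10}$, with $\lambda=(M_3-\varkappa)/2$. Conjugation by $\operatorname{diag}(O,1,O)$, $O\in SO(2)$, preserves the form of $L$ and its spectrum. Its generator changes $\alpha\cdot\beta$ at the rate $\pm r^2\ne0$. Adding a suitable multiple of this generator makes $V$ tangent to $\mathcal X$, and gives $\tilde\xi$.

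The first relation in (8) holds because $\hat\rho-\rho(x,0)$ is divisible by $L$ and all the corrections are commutators with $L$. The second is (7) at $y=0$. ∎

## 3. Nodal values

For a point of $\mathcal B$, put

$$
\tau_Q=\deg\gcd(Q,Q'),\qquad\tau_\Delta=\deg\gcd(\Delta,\Delta'),\qquad\tau=\tau_Q+\tau_\Delta .
$$

We call the value $(h,k,g)$ *nodal* if $\tau\geqslant3$. We do not ask whether it is attained by a real motion.

**Proposition 4.** *For each $c$ there are finitely many nodal values. Their energies are bounded when $c$ ranges over a compact subset of $\mathcal C$. A value with $\tau\geqslant4$ can exist only for $c\in\Theta$.*

*Proof.* A nodal value belongs to at least one of three cases.

A. *$Q$ is a square.* Then $Q=(x^2-\tilde hx+\varepsilon ab)^2$ and

$$
\Delta=\big[(a-\varepsilon b)^2-2\lambda^2x\big]\big[4x^2-4hx+(a+\varepsilon b)^2\big].
$$

We have $\tau_Q=3$ exactly when $\varepsilon=1$ and $h=\lambda^2/2\pm2\sqrt{ab}$. We have $\tau_\Delta\geqslant1$ exactly when $h=\pm(a+\varepsilon b)$ or $h=h^*_\varepsilon$. This gives a finite, locally bounded list of values.

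If both conditions hold, then $c\in\gamma_1\cup\gamma_2\cup\gamma_6$ by (2). The only other way to have $\tau\geqslant4$ is $\tau_\Delta=2$. It requires $h=a+\varepsilon b=h_\varepsilon^*$, that is, $c\in\gamma_3\cup\gamma_4$.

B. *$\Delta=r^4(1-x/x_0)^3$, and $Q$ has exactly one multiple root $s$, which is then real.* The value is determined by $h$. Put $x=x_0(1-\theta^2)$. Then $4Q=(P-r^2\theta^3)(P+r^2\theta^3)$ and

$$
P-r^2\theta^3=x\,(\chi(\theta)-2\hat h),\qquad \chi=2x+\frac{p^2-r^2\theta^3}{x},\qquad
\frac{d\chi}{d\theta}=\frac{r^2\theta}{x_0}\big(\Gamma(\theta)-\Gamma_0\big).
$$

Since $\Delta(s)=P(s)^2$, the root $s$ corresponds to a real $\theta\neq\pm1$ with $P(s)=r^2\theta^3$, and $2\hat h=\chi(\theta)$. If $\theta\ne0$, the multiplicity of $s$ equals that of $\theta$ as a root of $\chi-2\hat h$. So either $\theta=0$ or $\Gamma(\theta)=\Gamma_0$.

As $\Gamma\to\infty$ at $\theta=\pm1$ and $\Gamma\to0$ at infinity, we again get a finite, locally bounded list.

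Suppose $s$ is a triple root. If $\theta\ne0$, then $\Gamma'(\theta)=0$ and $\Gamma(\theta)>0$, so $\theta=\theta_*$ and $c\in\gamma_8$. If $\theta=0$, then $P(x_0)=P'(x_0)=0$, so $2x_0^2=p^2$ and $c\in\gamma_7$.

C. *$Q=(x-s)^3(x-s')$ with $s'=a^2b^2/s^3\neq s$, and $\tau_\Delta=1$.* Here $\tau=3$ and $2\tilde h=3s+s'$. The coefficients of $x^2$ and $x$ in $\Delta$ are asymptotic to $-3s^2$ and $4s^3$ as $s\to\infty$, and to $s'^2$ and $-2p^2s'$ as $s\to0$. Accordingly, the discriminant of $\Delta$ is asymptotic to $144s^{10}$ and to $16a^2b^2s'^6$, locally uniformly in $c$. It is a Laurent polynomial in $s$, so its zeros are finite in number and stay away from $0$ and $\infty$. ∎

Condition (7) leads to the algebra

$$
T=\mathbb C[x^{\pm1},y]/(R,\ R_x,\ yR_y).
$$

The derivatives $R_g,R_k,R_h$ span the same space as $x,\ x^2,\ x(y-x^2)$, and the first two span $\langle x,x^2\rangle$. Since $x$ is invertible, we need to know when $1,\ x,\ y-x^2$ span $T$.

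The algebra $T$ is a direct sum of local algebras, one for each multiple root $s$ of $Q$ or $\Delta$. Put $t=x-s$, and let $P_i,Q_i$ be the Taylor coefficients at $s$. There are three types.

I. *A multiple root of $Q$ only.* Then $y=0$, and the local algebra is $\mathbb C[t]/(t^{\operatorname{ord}Q'})$.

II. *A multiple root of $\Delta$ only.* Then $y=P/2$, and the local algebra is $\mathbb C[t]/(t^{\operatorname{ord}\Delta'})$.

III. *A common root.* It is real and multiple for both polynomials, and $P_0=0$. The cubic term of $\Delta$ gives

$$
Q_3=P_1+2\lambda^2.\tag{9}
$$

If $P_1\ne0$, the equation $R_x=0$ gives

$$
y=\frac{Q'}{P'}=\frac P2-\frac{\Delta'}{4P'}.\tag{10}
$$

Along this curve $R_y=-\Delta'/(2P')$ and $dR/dx=R_y\,dy/dx$. Hence $R$ and $yR_y$ both vanish to order $N=\operatorname{ord}Q'+\operatorname{ord}\Delta'$, and the local algebra is $\mathbb C[t]/(t^N)$.

If $P_1=0$ and $Q_2\ne0$, the local algebra is $\mathbb C[y]/(y^2)$, with $t=0$.

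The remaining case $P_1=Q_2=0$ has $\tau=4$. Apart from it, $\dim T=\tau$.

**Proposition 5.** *1) For any $c$, the elements $1,x$ span $T$ unless the value is nodal or $\hat h^2=2p^2$.*

*2) If $c\notin\Theta$, the elements $1,\ x,\ y-x^2$ span $T$ for every $(h,k,g)\in\mathbb R^3$.*

*Proof.* 1) Here $\dim T\leqslant2$, and different summands have different $s$. Each summand is generated by $x$ unless $P$ has a double root, which means $\hat h^2=2p^2$.

2\) By Proposition 4, $\dim T=\tau\leqslant3$. The elements $x$ and $y-x^2$ generate $T$, which settles the case $\tau\leqslant2$.

Let $\tau=3$. We must show that no non-zero affine function of $x$ and $y-x^2$ vanishes in $T$. Regard these two quantities as coordinates in a plane. Then $y=0$ is a parabola and $y=P/2$ is a line. The curve $R=(y-P/2)^2-\Delta/4=0$ is a cubic, and it is irreducible because $\deg\Delta=3$.

If $\tau_Q=3$, then $T=\mathbb C[t]/(t^3)$ with $y=0$, and the claim is clear.

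Suppose both types I and II occur, and let the equation of some line vanish in $T$. If $(\tau_Q,\tau_\Delta)=(2,1)$, the line meets the cubic with multiplicity at least 2 at the points of type I and at least 2 at the node. If $(\tau_Q,\tau_\Delta)=(1,2)$, it is the cuspidal tangent and passes through one more point of the cubic. Both contradict Bézout's theorem.

Finally, suppose there is a root $s$ of type III. There are three possibilities.

a) *The root $s$ is double for $Q$ and triple for $\Delta$.* Then $P_1^2=4Q_2\neq0$. By (10), $y-x^2$ is an affine function of $x$ plus a term of order exactly 2 in $t$. The claim follows.

b) *The root $s$ is triple for $Q$ and double for $\Delta$.* Then $P_1\ne0$, and by (10) the coefficient of $t^2$ in $y-x^2$ is $3Q_3/P_1-1$. Here

$$
P_1=2s-p^2/s,\qquad Q_3=s-a^2b^2/s^3.
$$

Relation (9) becomes $f(s)=2\lambda^2$, and $3Q_3=P_1$ becomes $f'(s)=0$. So the coefficient vanishes only on $\gamma_5$.

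c) *The root $s$ is double for both, and $Q=(x-s)^2(x-s')^2$.* The only candidate line is $y=(x-s)(x-s')$. In the summand at $s$, the only linear relation between $t$ and $y$ is $P_1y=2Q_2t$, where $Q_2=(s-s')^2$. The equation of the line vanishes there only if $P_1=2(s-s')$. But (9) gives $P_1=2(s-s')-2\lambda^2$. ∎

## 4. Bifurcations of the family of foliations

**Theorem.** *The family of momentum maps $J_c:\mathcal P_c\to\mathbb R^3$ is stable at $c\in\mathcal C$ if and only if $c\notin\Theta=\gamma_1\cup\dots\cup\gamma_8$. In particular, any two maps with parameters in the same one of the 16 domains of $\mathcal C\setminus\Theta$ are equivalent.*

*Proof. Stability outside $\Theta$.* Let $W$ be an open coordinate box with compact closure in $\mathcal C\setminus\Theta$. Let $\nu$ be one of the parameters $\lambda,a,b$.

Fix a point of $\mathbb R^3\times W$, and let $\mathcal A$ be the local ring of real-analytic germs there. The module

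$$
\mathcal A[x^{\pm1},y]/(R,R_x,yR_y)
$$

is finitely generated over $\mathcal A$. Indeed, the ideal contains $R$, which is monic in $y$. It also contains $Q\Delta$, which up to sign is the resultant of $R$ and $yR_y$ and has invertible leading and constant coefficients.

By Proposition 5 and Nakayama's lemma, the module is generated by $R_h,R_k,R_g$. So near the chosen point there is an analytic field

$$
\xi=\partial_\nu+A_1\partial_h+A_2\partial_k+A_3\partial_g
$$

satisfying (7). By Proposition 3 it has a lift $\tilde\xi$.

Propositions 4 and 5 also give a number $h_0$, common to all $c\in W$, above which $R_k,R_g$ suffice. At points with $h>h_0$ we therefore take $A_1=0$.

Let $\mathcal I$ be the image of $\mathbf J$ over $W$, a closed subset of $\mathbb R^3\times W$. Cover it by neighbourhoods of the above kind, of diameter less than 1. On the complement of $\mathcal I$ take the field $\partial_\nu$. Glue the fields by a partition of unity, and glue their lifts by the pull-back of the same partition.

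We obtain smooth fields $\xi,\tilde\xi$ related by $\mathbf J$. The field $\xi$ equals $\partial_\nu$ at distance more than 1 from $\mathcal I$, and $\xi h=0$ for $h>h_0+1$. Hence $h$ is bounded above along each trajectory. The part of $\mathcal I$ below any energy is bounded, so the trajectory is bounded. It therefore exists as long as $c$ stays in $W$. The same holds for $\tilde\xi$, because $\mathbf J$ is proper.

Composing the flows for $\nu=\lambda,a,b$ gives the required diffeomorphisms. The last statement of the theorem follows by connectedness.

*Instability on $\Theta$.* Let $\mathcal N(c)$ be the set of values of $J_c$ at the equilibria and at the degenerate points of rank 1.

This set is finite. For equilibria and pendulum motions, see Section 1. A degenerate SPM has $C_1C_2=0$. If $s_1\ne s_2$, this forces either a triple root of $Q$ or $\Delta$, or a further multiple root, so the value is nodal. If $s_1=s_2=s$, then $P(s)=0$ and the value is determined by $s$. Proposition 2 leaves finitely many such $s$.

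Suppose the family is stable at $c_0$. By Proposition 1, $\mathcal N(c)=\varphi_c(\mathcal N(c_0))$ for $c$ near $c_0$. Distinct points of $\mathcal N(c)$ then cannot have a common limit as $c\to c_0$.

We exhibit such a pair for every $c_0\in\Theta$. Throughout, $c\notin\Theta$ tends to $c_0$ with $a,b$ fixed.

– *On $\gamma_1,\gamma_2$.* Take the values with $h=a+b$ and $h=\lambda^2/2\pm2\sqrt{ab}$ on the pendulum line $\varepsilon=1$.

– *On $\gamma_3,\gamma_4$.* Take the values with $h=a+\varepsilon b$ and $h=h^*_\varepsilon$ on the corresponding pendulum line, and use (2).

– *On $\gamma_6$.* Take the values with $h=h^*_1$ and $h=\lambda^2/2+2\sqrt{ab}$, and use (2) again.

– *On $\gamma_5$.* For slightly smaller $\lambda$, the equation $f(s)=2\lambda^2$ has two merging roots in $(b,a)$. In the limit $m=3\lambda^2/2$, so Proposition 2 gives a degenerate SPM for each root. Their values differ, since $\Delta$ has only one multiple root. They have the same limit, since each is determined by $s$ through $P(s)=Q(s)=Q'(s)=0$.

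– *On $\gamma_8$.* For slightly smaller $\lambda$, the equation $\Gamma(\theta)=\Gamma_0$ has two roots tending to $\theta_*$, and $\theta\Gamma_0\to3/4$. Proposition 2 gives two degenerate SPM whose values have the same limit. They have $s_2=x_0$ and different $s_1$, so equal values would give $\tau\geqslant4$. Proposition 4 excludes this.

– *On $\gamma_7$.* We have $\Gamma'(0)\ne0$ and $f'(p/\sqrt2)\neq0$. So $\Gamma(\theta)=\Gamma_0$ has a non-zero root tending to $0$, and $f(s)=2\lambda^2$ has a root tending to $p/\sqrt2$ but different from it. Proposition 2 gives a degenerate SPM for each. Equal values would again give $\tau\geqslant4$. For both motions, $s_1\to p/\sqrt2$ and $P(s_1)^2=\Delta(s_1)\to0$. These two conditions determine the limit of the value. ∎

Return now to the generalized 4th Appelrot class. We regard it as the set of solutions of (6), so that both values of $S$ on a pendulum motion are counted, as in [7].

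**Corollary 1.** *Let $c,c'$ lie in the same domain of $\mathcal C\setminus\Theta$. The equivalence can be chosen to take $\mathcal M_1$ to $\mathcal M_1$ and to induce a diffeomorphism between neighbourhoods of the two images of $S\times H$. This diffeomorphism takes the $(S,H)$-diagram for $c$ onto that for $c'$, and the integral manifolds over corresponding points are homeomorphic.*

*Proof.* Relations (8) are linear in the fields, so near $\mathcal I$ they survive the gluing. Supplement the fields by the equation $\dot s=\rho(s,0)$.

By the second relation in (8), the resulting field is tangent to the manifold $Q(s)=Q'(s)=0$, on which $(s,h,c)$ are coordinates. Over a bounded trajectory, the root $s$ of $Q$ stays away from $0$ and $\infty$. So the flow is defined near the image of $S\times H$.

By the first relation in (8), the matrix $L(\sqrt s)$ satisfies $\dot L=B_1L+LB_2$ and keeps its rank. Thus equations (6) are preserved. The key set is preserved by Proposition 1. ∎

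**Corollary 2.** *For any $c\in\mathcal C$, suppose $h$ is not the energy of a nodal value and $\hat h^2\neq2p^2$. Then the map $K\times G$ on the level $H=h$ is stable under variations of $h$ and $c$. In particular, all levels above these finitely many exceptional energies carry the same Liouville foliation, whatever $c$ is.*

*Proof.* By part 1) of Proposition 5, each of $\partial_h,\partial_\lambda,\partial_a,\partial_b$ can be made to satisfy (7) locally by adding multiples of $\partial_k$ and $\partial_g$. The level is compact, so the lifting and gluing in the proof of the theorem apply. By Proposition 4 the exceptional energies are locally bounded in $c$, so the set of pairs $(h,c)$ above them is connected. ∎

The hypothesis of [7] has been neither used nor proved here. The equivalences constructed are smooth and are not claimed to be symplectic. We have also not shown that different domains always give inequivalent maps, so 16 is an upper bound for the number of stable types. Within these limits, any invariant of the Liouville foliation of the whole phase space, such as the families of tori and their bifurcations, need only be computed at one point of each domain.
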